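\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title{Meyer wavelets with the minimal number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every expansive integer matrix $A$, in any dimension, has an orthonormal Meyer wavelet with $|\det A|-1$ generators. This was known in dimensions one and two. For rational matrices the analogous statement is false. The natural lower bound for the number of generators is a difference $p-q$ of two lattice indices. When $p$ and $q$ are coprime, we show that it is attained if and only if the group $(\Z^n+A\Z^n)/(\Z^n\cap A\Z^n)$ can be generated by $p-q$ elements. We obtain an explicit number of generators for every rational dilation, and in the plane we find all the numbers that occur for Meyer wavelets associated with a multiresolution analysis. Finally, we construct a Meyer wavelet for the irrational dilation $\operatorname{diag}(2,\sqrt2)$.
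\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $A$ be a real $n\times n$ matrix which is expansive, meaning that its eigenvalues lie outside the closed unit disc. A family $\Psi=\{\psi^1,\ldots,\psi^L\}$ is an orthonormal wavelet with $L$ generators if the functions
\begin{equation}\label{affine}
|\det A|^{j/2}\psi^l(A^jx-k),\qquad j\in\Z,\ k\in\Z^n,\ l=1,\ldots,L,
\end{equation}
form an orthonormal basis of $L^2(\R^n)$. It is a \emph{Meyer wavelet} if each $\widehat{\psi^l}$ is $C^\infty$ and compactly supported. The closed span $V_0$ of the functions \eqref{affine} with $j<0$ is the \emph{space of negative dilates}.

Meyer \cite{Me} found such wavelets for the dilation $2$ on the line. Auscher \cite{Au} extended the construction to all rational factors, and Bownik \cite{B03} showed that irrational factors admit none. In higher dimensions, every expansive integer matrix has rapidly decaying wavelets of any finite smoothness \cite{B01}. A Meyer wavelet for such a matrix has at least $|\det A|-1$ generators. Bownik and Speegle \cite{BS} attained this number for $n=2$, and for strictly expansive matrices in any dimension. Further classes of strictly expansive matrices were found by Speegle \cite{Sp}. The most general existence result is due to Bownik \cite[Theorems 1.3 and 1.4]{B25}.

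\begin{theorem}[Bownik]\label{bow}
Every expansive rational matrix has a Meyer wavelet with some finite number of generators. Conversely, if an expansive matrix has a Meyer wavelet whose space of negative dilates is invariant under integer shifts, then the matrix is rational.
\end{theorem}

The proof uses a multiresolution analysis (MRA) of large, unspecified multiplicity. It is left open in \cite{B25} which dilations have Meyer wavelets with the minimal number of generators, even for integer matrices in dimension three; see also \cite{Sp}. Our first result settles the integer case.

\begin{theorem}\label{int}
Every expansive integer matrix $A$ has a Meyer wavelet with $|\det A|-1$ generators, which is associated with an MRA of multiplicity one.
\end{theorem}

For a rational matrix $A$ and a full rank lattice $\Ga\subset\Q^n$, let
\[
p_\Ga=|(\Ga+A\Ga)/A\Ga|,\qquad q_\Ga=|(\Ga+A\Ga)/\Ga|,\qquad G_\Ga=(\Ga+A\Ga)/(\Ga\cap A\Ga).
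\]
Then $p_\Ga/q_\Ga=|\det A|$. For a prime $\ell$, let $d_\Ga(\ell)=\dim_{\F_\ell}G_\Ga/\ell G_\Ga$. The number $d_\Ga=\max_\ell d_\Ga(\ell)\le n$ is the least number of generators of $G_\Ga$. We omit the subscript when $\Ga=\Z^n$.

The rational counterpart of $|\det A|-1$ is $p-q$. By \cite[Theorem 6.5]{B25} it is attained if $n\le2(p-q)$ and $A$ is strictly expansive with respect to $\Z^n+A\Z^n$. We show that the deciding quantity is $d$. Following the terminology of Willis \cite{Wi}, call $\Ga$ \emph{tidy} for $A$ if for every prime $\ell$ its $\ell$-adic completion splits into submodules as
\[
\Ga\otimes\Z_\ell=\Ga'\oplus\Ga'',\qquad A\Ga'\subset\Ga',\quad A^{-1}\Ga''\subset\Ga''.
\]
For example, $\Z^n$ is tidy whenever $\gcd(p,q)=1$.

\begin{theorem}\label{rat}
Let $A$ be an expansive rational matrix for which $\Z^n$ is tidy.
\begin{enumerate}[(i)]
\item If $L$ is a multiple of $p-q$ and $L\ge d$, then $A$ has a Meyer wavelet with $L$ generators.
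\item If $A$ has a Meyer wavelet with $L$ generators, then $L$ is a multiple of $p-q$ and $L\ge d(\ell)$ for all odd primes $\ell$. If $L$ is odd, then also $L\ge d(2)$.
\end{enumerate}
In particular, if $\gcd(p,q)=1$, then $A$ has a Meyer wavelet with $p-q$ generators if and only if $d\le p-q$.
\end{theorem}

In each dimension $n$ there is a matrix with $p-q=1$ for which the possible numbers of generators are exactly $n,n+1,\ldots$; see Example \ref{sharp}. For arbitrary rational matrices we have the following form of Theorem \ref{bow}.

\begin{theorem}\label{all}
Let $A$ be an expansive rational $n\times n$ matrix, $n\ge2$, and let $\Ga=\sum_{j=0}^{n-1}A^j\Z^n$. For every $N\in\N$ with $N(p_\Ga-q_\Ga)\ge d_\Ga$, in particular for every $N\ge n$, there is a Meyer wavelet associated with an MRA which has
\[
N(|\det A|-1)\,|\Ga/\Z^n|
\]
generators. If $n=2$, then no other number of generators is possible for a Meyer wavelet whose space of negative dilates is invariant under integer shifts.
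\end{theorem}

We do not determine the possible numbers of generators for all rational matrices. Theorem \ref{rat} is silent when $L$ is an even multiple of $p-q$ and $2$ is the only prime with $d(\ell)>L$. Also, for $n\ge3$ the lattice $\Z^n+A\Z^n$ need not be tidy, and then further obstructions can occur; see Example \ref{untidy}.

Our last result shows that the converse in Theorem \ref{bow} fails without the invariance assumption, in contrast to dimension one. It bears on the question of Bownik and Rzeszotnik \cite{BR} of which expansive dilations have well-localized wavelets.

\begin{theorem}\label{irr}
The matrix $\operatorname{diag}(2,\sqrt2)$ has a Meyer wavelet with $7$ generators.
\end{theorem}

In Section \ref{S2} we construct smooth band-limited MRAs from what we call admissible sets. In Section \ref{S3} we solve the matrix completion problem for these MRAs and deduce Theorem \ref{int}. Section \ref{S4} collects arithmetic properties of tidy lattices. They are used in Section \ref{S5} to construct admissible sets for rational dilations, which is the hardest step. Section \ref{S6} contains the lower bounds, and Section \ref{S7} proves Theorem \ref{irr}.

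Throughout, $B=A^\top$, $M=B^{-1}$, and $[N]=\{1,\ldots,N\}$. We fix a Euclidean norm on $\R^n$ and a constant $c<1$ such that $|M\xi|\le c|\xi|$. The dual lattice of $\Ga$ is denoted by $\De=\Ga^*$.

\section{Schwartz class MRA associated with admissible sets}\label{S2}

In this section $A$ is any real expansive matrix and $\Ga$ is any full rank lattice. An $(A,\Ga)$-MRA of multiplicity $N$ is an increasing sequence of closed spaces $V_j=\{f(A^j\cdot):f\in V_0\}$, with trivial intersection and dense union, such that the $\Ga$-translates of $N$ scaling functions form an orthonormal basis of $V_0$. Let
\[
X=(\R^n/\De)\times[N].
\]
A \emph{coloring} of a set $K\subset\R^n$ is a locally constant map $\col:K\to[N]$. It defines a map $\pi:K\to X$ by $\pi(\xi)=(\xi+\De,\col\xi)$.

\begin{definition}
A compact colored set $K$ is \emph{admissible of multiplicity $N$} if
\begin{enumerate}[(K1)]
\item $\pi(K)=X$,
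\item $MK\subset K$,
\item if $\xi,\eta\in K$ and $\pi(M\xi)=\pi(M\eta)$, then $\pi(\xi)=\pi(\eta)$.
\end{enumerate}
\end{definition}

For comparison, strict expansiveness asks for a compact set $K$ which tiles by $\De$ and satisfies $MK\subset K^\circ$. The scaling function is then obtained by smoothing $\mathbf 1_K$, see \cite{BS,B25}. For integer matrices, tiles with $MK\subset K$ were constructed in \cite{BRS,Sp}, but this inclusion alone leaves no room for smoothing. We shall instead select the points that nearly minimize a homogeneous gauge in their coset.

\begin{theorem}\label{MRA}
If there is an admissible set of multiplicity $N$, then there is an $(A,\Ga)$-MRA of multiplicity $N$ whose scaling functions have Fourier transforms in $C_c^\infty$.
\end{theorem}

\begin{proof}
For small $\ve$ the coloring extends to the open $\ve$-neighborhood $K'$ of $K$, and (K1), (K2) persist. So does (K3). Indeed, suppose that $\xi_i\to\xi\in K$, $\eta_i\to\eta\in K$, and $\pi(M\xi_i)=\pi(M\eta_i)$. For large $i$ we have $\xi_i-\eta_i=\xi-\eta$, and all colors agree with those of the limits. Hence $\pi(\xi_i)=\pi(\eta_i)$.

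Note that $0\in K$ by (K2). Take a continuous $\chi:\R^n\to[0,1]$ which equals $1$ on $K$ and $0$ off $K'$. Put
\[
\rho(\xi)=\Big(\max_{j\in\Z}2^j\chi(B^j\xi)\Big)^{-1}\quad(\xi\ne0),\qquad\rho(0)=0.
\]
Then $\rho$ is continuous, $\rho(M\xi)=\rho(\xi)/2$, and $\rho\le1$ on $K$. If $\rho(\xi)<2$, then $B^j\xi\in K'$ for some $j\ge0$. Thus $S=\{\rho<2\}$ is contained in $K'$ and satisfies (K1)--(K3). From now on $\pi$ has domain $S$. The function
\[
\delta(x)=\min\{\rho(\xi):\pi(\xi)=x\}\le1
\]
is continuous on $X$, because $\pi$ is a local homeomorphism and $\{\rho\le1\}$ is compact. On the open set $X'=\pi(MS)=\{\delta<1\}$, property (K3) allows us to define a smooth map $f:X'\to X$ by $f(\pi(M\xi))=\pi(\xi)$. The functions
\[
e(\xi)=\rho(\xi)-\delta(\pi(\xi))\quad(\xi\in S),\qquad\tau(y)=2\delta(y)-\delta(f(y))\quad(y\in X')
\]
are nonnegative, and $e(\xi)=2e(M\xi)+\tau(\pi(M\xi))$.

Choose $0<r\le1/4$ so that $\pi$ is injective on $\{\rho<2r\}$. Then $e=0$ on this set. Choose $J$ with $2^{1-J}\le r$. For $\xi\in S$ we get
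\begin{equation}\label{tele}
e(\xi)=\sum_{j=1}^J2^{j-1}\tau(\pi(M^j\xi)),\qquad\tau(\pi(M^{J+1}\xi))=0.
\end{equation}
The set $\{\tau=0\}$ is closed in $\{\delta\le1/2\}$, hence compact. Take a nonnegative $g\in C_c^\infty(X')$ which equals $1$ on this set and is supported in $\{\tau<2^{-J}r\}$. Define
\[
\phi_0(\xi)=\prod_{j=1}^Jg(\pi(M^j\xi))\quad(\xi\in S),\qquad\phi_0(\xi)=0\quad(\xi\notin S).
\]
By \eqref{tele}, $\phi_0=1$ where $e=0$, and $e<r$ where $\phi_0\ne0$. In particular $\phi_0\in C_c^\infty(S)$. Moreover,
\[
\phi_0(\xi)=g(\pi(M\xi))\,\phi_0(M\xi)\qquad\text{for all }\xi\in\R^n,
\]
where such products are read as $0$ outside the domain of $\pi$. For $\xi\in S$ this follows from \eqref{tele}. If the right side is nonzero, then $\rho(\xi)=2\delta(\pi(M\xi))+2e(M\xi)<1+3r$, so $\xi\in S$.

The function $\Phi(x)=\sum_{\pi(\xi)=x}\phi_0(\xi)^2$ is smooth and $\Phi\ge1$. Put $\phi=\phi_0/\sqrt{\Phi\circ\pi}$ and $m=g\sqrt{\Phi/(\Phi\circ f)}$. Then
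\begin{equation}\label{ref}
\sum_{\pi(\xi)=x}\phi(\xi)^2=1,\qquad\phi(\xi)=m(\pi(M\xi))\phi(M\xi),\qquad\sum_{f(y)=x}m(y)^2=1,
\end{equation}
the third identity being a consequence of the first two. Define $V_0$ by
\[
\widehat V_0=\{(u\circ\pi)\phi:u\in L^2(X)\}.
\]
The map $u\mapsto(u\circ\pi)\phi$ is an isometry. Hence, up to a constant factor, the restrictions of $\phi$ to the $N$ color classes are Fourier transforms of scaling functions for $V_0$. The space $\widehat V_1$ consists of the functions
\begin{equation}\label{V1}
v(\pi(M\xi))\,\phi(M\xi),\qquad v\in L^2(X).
\end{equation}
By \eqref{ref}, the choice $v=m\cdot(u\circ f)$ gives $(u\circ\pi)\phi$. Thus $V_0\subset V_1$. Finally, if $\rho(\xi)<r$, $\pi(\xi')=\pi(\xi)$, and $\phi(\xi')\ne0$, then $\rho(\xi')<2r$ and so $\xi'=\xi$. Therefore $L^2(\{\rho<r\})\subset\widehat V_0\subset L^2(S)$. This gives the dense union and the trivial intersection.
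\end{proof}

\section{Matrix completion and Meyer wavelets for integer dilations}\label{S3}

In Sections \ref{S3}--\ref{S6} the matrix $A$ is rational and $\Ga\subset\Q^n$. Let
\[
\Si=\De+B\De,\qquad\Pi=\De\cap B\De,\qquad\T=\R^n/\Si,\qquad R=N(p_\Ga-q_\Ga).
\]
By duality, $|\De/\Pi|=|\Si/B\De|=p_\Ga$, $|B\De/\Pi|=|\Si/\De|=q_\Ga$, and $\Si/\Pi\cong G_\Ga$.

We regard $X$ as the vertex set of a directed graph with edge set $E=(\R^n/\Pi)\times[N]^2$. The edge $(y,\alpha,\beta)$ has \emph{source} $(y+\De,\alpha)$ and \emph{target} $(My+\De,\beta)$. The first coordinate of a vertex or an edge is its \emph{position}. The edges lying over a point $t\in\T$ form the \emph{block} $t$. Since $\Si/\Pi\cong\Si/\De\times\Si/B\De$, each block is a complete bipartite graph with $Nq_\Ga$ sources and $Np_\Ga$ targets. Every vertex is a source of exactly one block and a target of exactly one block.

\begin{definition}
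A \emph{weight} is a continuous function $w:E\to[0,1]$ such that, at every vertex, the outgoing edges have total weight $1$ and at most one incoming edge has positive weight.
\end{definition}

Let $Y$ be the space of nonnegative matrices, with rows indexed by $(\Si/\De)\times[N]$ and columns by $(\Si/B\De)\times[N]$, whose rows sum to $1$ and whose columns contain at most one nonzero entry each. This is a polyhedral complex of dimension $R$ whose cells are products of simplices. The lattice $\Si$ acts on $Y$ by permuting rows and columns, and $\Pi$ acts trivially. A weight is the same thing as a continuous $\Si$-equivariant map $\mu:\R^n\to Y$, the entries of $\mu(\xi)$ being $w(\xi+\sigma,\alpha,\beta)$, $\sigma\in\Si/\Pi$.

By the Smith normal form, $\Si$ has a basis whose last $n-d_\Ga$ vectors lie in $\Pi$. Let $\Lambda:\R^n\to\R^{d_\Ga}$ list the first $d_\Ga$ coordinates in this basis. The action of $\Si$ on $Y$ factors through $\Lambda(\Si)=\Z^{d_\Ga}$.

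Passing from an MRA to smooth wavelets amounts to trivializing a vector bundle, which is not always possible \cite{PR}. The completion theorem of \cite{AK}, which is used in \cite{B25}, requires $n\le2R$. We avoid this restriction by factoring the bundle through a smaller space.

\begin{theorem}\label{wav}
Suppose that $\Ga\supset\Z^n+A\Z^n$, that $R\ge d_\Ga$, and that there is an admissible set of multiplicity $N$. Then the MRA of Theorem \ref{MRA} has an associated Meyer wavelet with $N(|\det A|-1)|\Ga/\Z^n|$ generators.
\end{theorem}

\begin{proof}
For $y\in X'$ give the edge from $f(y)$ to $y$ the weight $m(y)^2$, and give all other edges weight $0$. By \eqref{ref} this is a weight; let $\mu$ be the corresponding map. Let $\mathcal E_0$ and $\mathcal E_1$ be the bundles over $\T$ whose fibers at $t$ consist of complex functions on the sources and on the targets of $t$, respectively. The formula
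\[
v\mapsto\Big(\sum_{f(y)=x}m(y)v(y)\Big)_x
\]
defines a smooth bundle map $\mathcal E_1\to\mathcal E_0$. Its matrix is the entrywise square root of $\mu$, which has orthonormal rows. So its kernel $\mathcal W$ is a smooth bundle of rank $R$. Under \eqref{V1}, the space $V_1\ominus V_0$ corresponds to the $L^2$ sections of $\mathcal W$.

The map $(\Lambda,\mu)$ induces a map from $\T$ to $Z=(\R^{d_\Ga}\times Y)/\Z^{d_\Ga}$, a finite CW complex of dimension $d_\Ga+R\le2R$. The permutation actions of $\Z^{d_\Ga}$ on rows and columns define two flat bundles over $\R^{d_\Ga}/\Z^{d_\Ga}$. They are sums of flat line bundles over a torus, and hence are trivial. Pull them back to $Z$. The entrywise square root of the $Y$-coordinate defines a surjection between them, and $\mathcal W$ is the pullback of its kernel. This kernel is stably trivial. A stably trivial complex bundle of rank $R$ over a CW complex of dimension at most $2R$ is trivial \cite[Chapter 9, Theorem 1.5]{Hu}. Hence $\mathcal W$ is trivial. By approximation and the Gram--Schmidt process it has a smooth orthonormal frame $v_1,\ldots,v_R$.

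Inserting $v_l$ in \eqref{V1} gives $R$ functions in $C_c^\infty$. Translations by $\Si^*=\Ga\cap A^{-1}\Ga$ act on the Fourier side as multiplication by the characters of $\T$. After normalization we therefore have $R$ functions whose $\Si^*$-translates form an orthonormal basis of $V_1\ominus V_0$. The lattice $\Si^*$ contains $\Z^n$ with index $|\Ga/\Z^n|/q_\Ga$. Translating by coset representatives yields a Meyer wavelet with $R|\Ga/\Z^n|/q_\Ga$ generators, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Take $\Ga=\Z^n$ and $N=1$. A large closed ball centered at $0$ satisfies (K1) and (K2), and (K3) holds because $B\Z^n\subset\Z^n$. Since $d\le\log_2|\det A|\le|\det A|-1=R$, Theorem \ref{wav} applies.
\end{proof}

\begin{remark}
Theorem \ref{int} cannot be reached through strict expansiveness. By Lebesgue's covering theorem, a compact $\Z^n$-tile $K$ contains $n+1$ points which are congruent modulo $\Z^n$. If $MK\subset K^\circ$, no two of them are congruent modulo $B\Z^n$. So a strictly expansive integer matrix has $|\det A|\ge n+1$.
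\end{remark}

\section{Tidy lattices}\label{S4}

We write $\Ga_\ell=\Ga\otimes\Z_\ell$. Membership, sums, intersections, and indices for lattices in $\Q^n$ can be determined one prime at a time.

\begin{lemma}\label{tidy}
\begin{enumerate}[(i)]
\item If $\gcd(p_\Ga,q_\Ga)=1$, then $\Ga$ is tidy.
\item If $\Ga$ is tidy, then so is $\Ga+A\Ga$, and it has the same invariants $p_\Ga$, $q_\Ga$, $G_\Ga$.
\item The lattice $\sum_{j=0}^{n-1}A^j\Z^n$ is tidy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\ell\nmid q_\Ga$, then $A\Ga_\ell\subset\Ga_\ell$. If $\ell\nmid p_\Ga$, then $A^{-1}\Ga_\ell\subset\Ga_\ell$.

(ii) We have $(\Ga+A\Ga)_\ell=\Ga'\oplus A\Ga''$. This is the image of $\Ga_\ell$ under the invertible operator $I\oplus A$, which commutes with $A$.

(iii) Let $F\in\Z[x]$ be a primitive multiple of the characteristic polynomial. By Hensel's lemma $F=F_1F_2$ over $\Z_\ell$, where $F_1$ is monic and $F_2$ is a nonzero constant modulo $\ell$. Let $n_i=\deg F_i$. Every polynomial of degree less than $n$ has the form $aF_2+bF_1$ with $\deg a<n_1$ and $\deg b<n_2$, since modulo $\ell$ this is division with remainder. Hence the completion of our lattice is the sum of
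\[
\Ga'=\sum_{0\le j<n_1}A^jF_2(A)\Z_\ell^n\qquad\text{and}\qquad\Ga''=\sum_{0\le j<n_2}A^jF_1(A)\Z_\ell^n.
\]
These modules are annihilated by $F_1(A)$ and $F_2(A)$, respectively. The sum is direct because $1=aF_2+bF_1$ for some $a,b$. Since $F_1$ is monic and $F_2(0)$ is a unit, $A\Ga'\subset\Ga'$ and $A^{-1}\Ga''\subset\Ga''$.
\end{proof}

\begin{lemma}\label{ari}
Let $\Ga$ be tidy.
\begin{enumerate}[(i)]
\item There is a group $D\subset\Q^n$ such that $D\cap\Si=\De$ and $M(D+\Si)\subset D$. Moreover, if $y\in\R^n$ and $y-M^jy\in D$ for some $j\ge1$, then $y\in D$.
\item If $y_0,\ldots,y_H\in\R^n$ satisfy $y_{j+1}-My_j\in\De$, then there is $\xi\in\R^n$ with $M^j\xi-y_j\in\Pi$ for $0\le j\le H$.
\item Let $k\in\De\setminus\Pi$, and let $i\ge1$ and $1\le u<2^{i/n}$ be integers. Then $uM^ik\notin\De$, and $u(M^i-M^j)k\notin\De$ for all integers $j<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
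Dualizing the definition and applying Fitting's lemma, we get $\De_\ell=\De^+\oplus\De^0\oplus\De^-$, where
\[
B\De^+\subset\De^+,\quad B^n\De^+\subset\ell\De^+,\quad B\De^0=\De^0,\quad M\De^-\subset\De^-,\quad M^n\De^-\subset\ell\De^-.
\]
Thus $\Pi_\ell=B\De^+\oplus\De^0\oplus\De^-$ and $\Si_\ell=\De^+\oplus\De^0\oplus B\De^-$. Let $y^\pm$ denote the corresponding components of $y\in\Q^n\subset\Q_\ell^n$.

(i) Let $D$ consist of those $y\in\Q^n$ with $y^-\in\De^-$ for every $\ell$. The first two properties are clear. The last holds because $I-M^j$ is invertible on $\Q^n$ and on each $\De^-$.

(ii) Suppose by induction that $\xi$ works for $j<H$. Then $y_H-M^H\xi\in\De$. We have $\De=\Pi+\bigcap_{j=0}^HM^j\De$, since each completion of the intersection contains $\De^+$. Take $k$ in the intersection which is congruent to $y_H-M^H\xi$ modulo $\Pi$. Then $B^jk\in\Pi$ for $1\le j\le H$, so $\xi+B^Hk$ works.

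(iii) Choose $\ell$ with $k^+\notin B\De^+$. Let $k'$ be $k^+$ or $(I-B^{i-j})k^+$. In both cases $k'\in\De^+\setminus B\De^+$. If the assertion fails, then $uk'\in B^i\De^+\subset\ell^{\lceil i/n\rceil-1}B\De^+$. This forces $\ell^{\lceil i/n\rceil}$ to divide $u$, a contradiction.
\end{proof}

Part (i) has the following consequences for the graph of Section \ref{S3}.
\begin{enumerate}[(D1)]
\item A block $y+\Si$ with $y\in D$ has exactly one source position in $D/\De$. After a path has passed through such a block, all its positions lie in $D$.
\item Two edges with positions in $D$ and the same target position have the same position, since $D\cap B\De=\Pi$. Hence each element of $D/\De$ has at most one predecessor in $D/\De$, which we call its \emph{parent}. The position $0$ is its own parent.
\item All positions on a cycle lie in $D$.
\end{enumerate}

\section{Existence of Meyer wavelets for rational dilations}\label{S5}

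The goal of this section is the following result.

\begin{theorem}\label{main}
If $\Ga$ is tidy and $R=N(p_\Ga-q_\Ga)\ge d_\Ga$, then there is an admissible set of multiplicity $N$.
\end{theorem}

Together with Theorem \ref{wav} and Lemma \ref{tidy}, it gives Theorem \ref{rat}(i), with $\Ga=\Z^n+A\Z^n$, and the existence part of Theorem \ref{all}. We assume its hypotheses for the rest of the section.

We need a weight for which every vertex starts a path of positive edges with positions $\xi,M\xi,M^2\xi,\ldots$ for some $\xi\in\R^n$. Lemma \ref{ari}(ii) realizes any finite path in this form, but gives no control over the rest of the orbit. We shall choose finitely many orbits at random and alter the weight near them. The point is to show that the alteration does not create a need for further orbits.

\begin{lemma}\label{mod}
A weight exists. Moreover, let $w$ be a weight, let $\mathbf B(t,r)\subset\T$ be an open ball of radius below the injectivity radius, and prescribe values on the block $t$ which form an element of $Y$. Then $w$ can be changed over $\mathbf B(t,r)$ to a weight which takes the prescribed value on every translate of an edge of $t$ by a vector of length at most $cr$.
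\end{lemma}

\begin{proof}
The complex $Y$ is the graph homomorphism complex $\operatorname{Hom}(K_{Nq_\Ga},K_{Np_\Ga})$. Babson and Kozlov \cite[Proposition 4.5]{BK} proved that it is homotopy equivalent to a wedge of $R$-spheres, so it is $(R-1)$-connected. As $d_\Ga\le R$, a $\Z^{d_\Ga}$-equivariant map $\R^{d_\Ga}\to Y$ can be built cell by cell. Its composition with $\Lambda$ is a weight.

Over the ball, a weight is simply a map into $Y$. Its restriction to the boundary is null-homotopic, and $Y$ is path connected. So this restriction can be joined to any constant map across the annulus between the radii $cr$ and $r$.
\end{proof}

The \emph{shift} of a path $(y_j,\alpha_j,\alpha_{j+1})_{j\ge0}$ by $\eta\in\R^n$ is the path $(y_j+M^j\eta,\alpha_j,\alpha_{j+1})_{j\ge0}$. A path is \emph{positive} if all its edges have positive weight. It \emph{converges} to a cycle if, from some point on, it is a shift of a path which runs around that cycle forever. The weights along a positive path converging to a positive cycle are bounded below. Hence its small shifts are positive, and the set of vertices from which a positive path converges to a given positive cycle is open. Let $o=(0,1)\in X$.

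\begin{lemma}\label{funnel}
There is a weight such that the loop $(0,1,1)$ at $o$ is positive, an edge $(k_*,1,\beta)$ with $k_*\in\De\setminus\Pi$ is positive, and from every vertex a positive path converges to the loop.
\end{lemma}

\begin{proof}
By Lemma \ref{mod} we may start with a weight $w$ for which the loop is positive. Call a finite family of positive cycles \emph{attracting} if from every vertex a positive path converges to one of them.

Such a family exists. Starting at any vertex, follow edges of weight at least $1/(Np_\Ga)$. Among the vertices $x_0,x_1,\ldots$ visited there are two, $x_i$ and $x_j$ with $i<j$, of the same color and with $x_j=x_i+\zeta$, where $\zeta$ is as small as we wish. Shifting the segment between them by $\eta=(I-M^{j-i})^{-1}\zeta$ gives a cycle. Shifting the periodic path around this cycle by $-\eta$ gives a path from $x_i$. Both are positive by uniform continuity. Now use openness and the compactness of $X$.

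By openness, a cycle can be replaced by any positive cycle to which a positive path converges from one of its vertices. So there is an attracting family $\mathcal C$ of simple, vertex-disjoint cycles which includes the loop. Let $z_0$ be a vertex on one of them. We shall alter the weight so that $\mathcal C$ remains positive and attracting, and a positive path from $z_0$ converges to the loop. The second vertex of this path will differ in position from the successor of $z_0$ on its cycle. This proves the lemma: we remove the cycles other than the loop one at a time, and finally take $z_0=o$.

Choose disjoint small balls of equal radius about the vertices of the cycles. Assign a positive outgoing edge $F(x)$ to each vertex $x$ as follows. On the balls, it is the translate of the cycle edge. Elsewhere, it is the first edge of a shortest positive path to the union of the balls. Every $F$-path converges to a member of $\mathcal C$.

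Let $t_0$ be the block of $F(z_0)$. The $F$-edges in $t_0$ leave $R\ge N$ targets unused. At most $N-1$ of these have the position of the successor of $z_0$. So there is an edge $e_0$ from $z_0$ to an unused target $z_1$ with a different position. The positions reachable from $z_1$ in $j$ steps contain a coset of $M^j\De$, and colors can be chosen freely. Hence $e_0$ extends to a path $e_0,\ldots,e_k$, not necessarily positive, which ends in the ball about $o$. Let $z_i$ and $t_i$ be the source and the block of $e_i$.

By (D1) and (D3), all $z_i$ have positions in $D$. The position of $z_0$ is periodic under the parent map, and it has only one periodic child. Thus $z_1$, and hence every $z_i$ with $i\ge1$, has a non-periodic position. It follows that no path passes twice through $t_i$ for $i\ge1$. Otherwise we could start it at $z_i$, and by (D1) it would return to the position of $z_i$. Consequently $t_1,\ldots,t_k$ are distinct and contain no cycle edges. Moreover,
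\begin{equation}\label{mono}
\text{a path starting at a target of $t_i$ never meets $t_{i'}$ for $1\le i'\le i$.}
\end{equation}

Let $r$ be small. For $i\ge1$, use Lemma \ref{mod} over $\mathbf B(t_i,r)$ to make $e_i$ positive. Over $\mathbf B(t_0,r)$, the translates of the $F$-edges of $t_0$ are positive. Moving toward the center of this ball, deform $w$ linearly until these edges have weight $1$, and then transfer half of the weight of $F(z_0)$ to $e_0$. The result is a weight $w'$ for which these translates, the cycles of $\mathcal C$, and $e_0,\ldots,e_k$ are positive.

Consider the finitely many $F$-paths which start at targets of $t_0,\ldots,t_k$. Their edges accumulate only at cycle edges. Hence, for small $r$, a shift of one of these paths by $|\eta|\le r$ has three properties. It is $w$-positive. Its edges over $\mathbf B(t_0,r)$ are translates of $F$-edges of $t_0$. It meets $\mathbf B(t_i,r)$, $i\ge1$, only when the unshifted path meets $t_i$. In particular, it is $w'$-positive until it meets one of the latter balls.

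From a source over $\mathbf B(t_i,r)$, any $w'$-positive edge leads to the start of such a shifted path. By \eqref{mono} and downward induction on $i$, each such source starts a $w'$-positive path converging to a member of $\mathcal C$. From any other vertex we follow $F$ until we reach such a source, if we ever do. So $\mathcal C$ is attracting for $w'$. Finally, by \eqref{mono}, the path $e_0,\ldots,e_k$ continued by $F$ is $w'$-positive, and it converges to the loop.
\end{proof}

Fix a weight $w$ as in Lemma \ref{funnel}. Let $\lambda$ be the least length of a nonzero vector in $\De$. By compactness there are $0<w_0\le1/(Np_\Ga)$, $0<\ve_0<\lambda/2$, and $h_0\in\N$ with the following properties, where an edge is called \emph{good} if its weight is at least $w_0$.
\begin{itemize}
\item For $|\eta|\le\ve_0$, the \emph{loop edges} $(\eta,1,1)$ and the \emph{exit edges} $(k_*+\eta,1,\beta)$ are good.
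\item From each vertex a good path of length $h_0$ leads to $O=\{(\eta,1):|\eta|\le\ve_0\}$. We fix one such path and call it the \emph{return path} of that vertex.
\end{itemize}

The next lemma is a variant of a classical lemma of Vinogradov. Write $\|\xi\|=\dist(\xi,\De)$.

\begin{lemma}\label{vin}
Let $U\le T$ be positive integers, and let $0<4U^2\varrho\le\sigma\le\lambda/2$. Suppose that $\theta\in\R^n$ satisfies $\|u\theta\|\ge\sigma/T$ for $u\in[U]$. Then, for any $z\in\R^n$, at most $2T/U$ integers $t\in[T]$ satisfy $\|z+t\theta\|\le\varrho$.
\end{lemma}

\begin{proof}
It suffices to find a positive integer $u_0\le T/U$ such that $\|iu_0\theta\|>2\varrho$ for $i\in[U]$. Then the translates of the set in question by $u_0,2u_0,\ldots,Uu_0$ are disjoint subsets of $[2T]$. If $u_0=1$ fails, then for some $u\in[U]$ we have $u\theta\in\zeta+\De$ with $\sigma/T\le|\zeta|\le2\varrho$. Choose an integer $m$ with $2\varrho<m|\zeta|\le4\varrho$, and put $u_0=mu$. Then $u_0\le4\varrho TU/\sigma\le T/U$. Since $4U\varrho\le\lambda/2$, we have $\|iu_0\theta\|=im|\zeta|>2\varrho$ for $i\in[U]$.
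\end{proof}

Let $h$ be a large integer. Implied constants below do not depend on $h$. Put
\[
s=h^2,\qquad H=h^4,\qquad\ve=e^{-\sqrt h},\qquad r=c^H,\qquad\Si_h=\Si+M\Si+\cdots+M^h\Si.
\]
Fix an integer $b\ge2$ with $bB\De+bM\De\subset\De$. Then $\Si_h\subset b^{-h}\De$, so the nonzero vectors of $\Si_h$ are longer than $2r$. Let $\mathcal A$ be the set of sequences of edge positions of paths of length $h$ which end at position $0$. It has $q_\Ga^h$ elements.

\begin{lemma}\label{tails}
For large $h$ there are an integer $J>s$ and vectors $k_a\in\De$, $a\in\mathcal A$, such that the points $z_{a,j}=M^jk_a$ have the following properties.
\begin{enumerate}[(i)]
\item Modulo $\Pi$, the sequence $(z_{a,j})_{-H-h\le j<s}$ consists of $a$, then $H$ zeros, and then the edge positions of a good path $\gamma_a$ of length $s$ which starts with $(k_*,1,\beta)$. Different $\gamma_a$ have different sequences of positions.
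\item $\dist(z_{a,j},\Si)>2\ve$ for $s\le j<J$, and $|z_{a,J}|\le\ve_0$.
\item If $0\le i,j\le J+h$ and $\dist(z_{a,i}-z_{a',j},\Si_h)\le2r$, then $z_{a,i}-z_{a',j}\in\Si_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following paths of length $s$. Start at $o$ with the exit edge. Perform $\lfloor(s-h-h_0-2)/(h_0+1)\rfloor$ rounds, each consisting of a return path and then either a loop edge or an exit edge. Finish with a return path, at least $h$ loop edges, and an exit edge. Different choices give different sequences of positions, and for large $h$ there are more than $q_\Ga^h$ choices. Select distinct $\gamma_a$ among these paths.

By Lemma \ref{ari}(ii) there are vectors $k_a^0$ satisfying (i). There is also $v$ with $M^jv\in\Pi$ for $-H-h\le j<s$ and $M^sv\in k_*+\Pi$. All these vectors lie in $\De$. Reducing them modulo $b^{H+h}\De$, we may assume that their lengths are $e^{O(H)}$. Let $T=\lceil e^{h^7}\rceil$. We take
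\[
k_a=k_a^0+t_av,\qquad t_a\in[T],
\]
so that (i) holds. Let $J$ be the least integer with $T|M^Jv|\le\ve_0/2$. Then $J\asymp h^7$, and hence $|z_{a,J}|\le\ve_0$. Also $T|M^iv|\ge\ve_0/2$ for $i<J$, and $T|M^iv|\ge e^{-O(h)}$ for $i\le J+h$.

Let $i>s$, and let $\theta$ be either $M^iv$ or $M^iv-M^jv$ with $0\le j<i$. We claim that
\begin{equation}\label{dio}
T\|u\theta\|\gtrsim\min(1,T|M^iv|)\qquad\text{for integers }1\le u\le e^{h^2},\ u<2^{(i-s)/n}.
\end{equation}
If $i\le h^6$, then $u\theta\in b^{-h^6}\De\setminus\De$ by Lemma \ref{ari}(iii) applied to $M^sv$, and \eqref{dio} follows. Now let $i>h^6$. If the term $M^jv$ is absent or $j\le h^5$, then $u\theta\in uM^iv+b^{-h^5}\De$. Since $|uM^iv|\le c^{h^6}e^{O(H)}$ is much smaller than $b^{-h^5}$, we get $\|u\theta\|\ge|M^iv|$. If $j>h^5$, then $|u\theta|\le\lambda/2$, so $\|u\theta\|=|u\theta|\ge(c^{-1}-1)|M^iv|$. This proves \eqref{dio}.

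We turn to (ii). Because of the way $\gamma_a$ ends, $z_{a,s-1}=k+\eta$ with $k\in k_*+\Pi$ and $|\eta|\le c^h\ve_0$. For $i\ge1$, Lemma \ref{ari} shows that $M^ik\in D\setminus\De$, so $M^ik\notin\Si$. Both $M^ik$ and $\Si$ lie in $b^{-i}\De$. Hence
\[
\dist(z_{a,s-1+i},\Si)\ge\lambda b^{-i}-c^h\ve_0.
\]
This gives (ii) for $s\le j\le s+h^{1/3}$ and every $t_a$. For each of the remaining $j<J$, and each coset of $\De$ in $\Si$, apply Lemma \ref{vin} with $\theta=M^jv$, $U=h^8$, and $\varrho=2\ve$. By \eqref{dio} we may take $\sigma$ to be a constant. The proportion of values $t_a$ for which (ii) fails is at most $2q_\Ga J/h^8\le1/2$.

Choose the $t_a$ independently and uniformly among the values satisfying (ii). Property (iii) is trivial if $(a,i)=(a',j)$. It also holds if $i,j\le h^3$, because then all the vectors involved lie in $b^{-h^3}\De$. In the remaining cases we may assume that $i\ge j$ and $i>h^3$. Fix all variables except $t_a$. Then $z_{a,i}-z_{a',j}=z+t_a\theta$ with $\theta$ as in \eqref{dio}. Apply Lemma \ref{vin} with $U=\lfloor e^{h^2}\rfloor$, $\varrho=2r$, and $\sigma=e^{-O(h)}$ to each coset of $\De$ in $\Si_h$. The probability that this difference is within $2r$ of $\Si_h$ is at most $4b^{nh}/U$. There are only $e^{O(h)}$ quadruples $(a,i,a',j)$, so (iii) holds with positive probability.
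\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_{a,j}=z_{a,j}+\Si$. Let $(e_{a,j})_{j\ge0}$ be the path with edge positions $z_{a,j}$ which begins with $\gamma_a$ and whose later vertices have color $1$.

\emph{Step 1: paths between the orbits.} Suppose that a path of edges $f_0,\ldots,f_m$, $m\ge0$, has $f_0$ in the block $t_{a,i}$ and $f_m$ in the block $t_{a',j}$, where $i\ge s$ and $j\ge0$. We claim that
\begin{equation}\label{tree}
a'=a,\quad j=i+m,\quad\text{and the source of $f_l$ has position $z_{a,i+l}$ for $1\le l\le m$.}
\end{equation}
Replace $f_0$ by the edge with the same target which starts at the source of $e_{a,i}$. By (D1), the paths $e_{a,0},\ldots,e_{a,i-1},f_0,\ldots,f_{m-1}$ and $e_{a',0},\ldots,e_{a',j-1}$ lie in $D$ and end at the same position. Neither is at position $0$ after its initial vertex, since the exit edge leaves this position and $0$ is its own parent. Tracing both paths backward by (D2), we see that they have the same sequence of positions. Since $i\ge s$, Lemma \ref{tails}(i) gives \eqref{tree}.

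\emph{Step 2: changing the weight.} Call the balls $\mathbf B(t_{a,j},r)$, $s\le j<J$, \emph{holes}. Call the concentric closed balls of radius $cr$ their \emph{cores}. By Lemma \ref{tails}(iii), and \eqref{tree} with $m=0$, the center of a hole is more than $2r$ away from $t_{a',j'}$ for every other pair $(a',j')$ with $0\le j'\le J+h$. In particular the holes are disjoint. By Lemma \ref{tails}(ii), no hole comes within $\ve$ of $0\in\T$.

In the central block $t_{a,j}$ of a hole, there are $N(p_\Ga-1)\ge Nq_\Ga$ targets whose position is not $z_{a,j+1}$. Join the sources to distinct targets of this kind, and call the resulting edges \emph{escape edges}. By Lemma \ref{mod} we can change $w$ over the holes to a weight $w'$ such that, over each core, the translates of $e_{a,j}$ and of the escape edges have weight at least $1/2$. Let
\[
\Omega=\{e\in E:w'(e)\ge w_0/2\}.
\]
This set is closed, and distinct edges of $\Omega$ have distinct targets.

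\emph{Step 3: reaching the origin.} Given $x\in X$, construct a path in $\Omega$ as follows. Follow the return path of $x$, and then loop edges, for as long as the next edge does not lie over a hole. Over a hole, take instead the translated escape edge if the block is in the core, and any edge of $\Omega$ otherwise. Then start again from the new vertex.

We claim that at most two of the first $h$ edges lie over holes. Otherwise there is a segment $f_0,\ldots,f_m$, $2\le m\le h$, whose first and last edges lie over holes, say with centers $t_{a,i}$ and $t_{a',j}$. Shift it by a vector of length less than $r$ so that its first edge lies in $t_{a,i}$. The position of its last edge then lies in $z_{a,i+m}+\Si_h$, and also in $z_{a',j}+\zeta+\Si$ for some $|\zeta|\le2r$. Lemma \ref{tails}(iii) gives $\zeta\in\Si_h$, so $\zeta=0$. Thus \eqref{tree} applies to the shifted segment. It shows that $f_1$ is a translate, by a vector of length at most $cr$, of an edge of $t_{a,i+1}$ with target position $z_{a,i+2}$. Since $i+1<j<J$, the edge $f_1$ lies over a core and is not an escape edge. This contradicts the construction.

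It follows that one run is uninterrupted for at least $(h-2)/3$ of the first $h$ steps. This brings the path within $\ve$ of $o$, where there are no holes. So after $h$ steps the path is at a vertex $(\eta,1)$ with $|\eta|\le\ve$.

\emph{Step 4: the admissible set.} Shift the first $h$ edges of this path by $-B^h\eta$. Their positions then form a sequence $a\in\mathcal A$. Put
\[
\xi_x=B^h\eta+B^{h+H}k_a.
\]
By Lemma \ref{tails}(i), the points $M^l\xi_x$, $l\ge0$, are the edge positions of a path starting at $x$. It consists of the $h$ edges from Step 3, then $H$ loop edges within $\ve$ of the origin, and then the edges $e_{a,j}$, $j\ge0$, translated by the vectors $M^{H+j}\eta$. These vectors have length at most $cr$.

This whole path lies in $\Omega$. For its first $h+H$ edges this is clear, and for $s\le j<J$ it follows from the choice of $w'$. For all other $j$ the edge $e_{a,j}$ is good, so for large $h$ its translate has $w\ge w_0/2$. This translate is not over a hole: for $j\le J+h$ by Step 2, and for $j>J+h$ because $c^h\ve_0+r\le\ve$.

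The vectors $\xi_x$, $x\in X$, are bounded by some $C_0$. On all these paths the vertices have color $1$ from step $j_0=h+H+s+1$ on. Let $K$ be the set of $\xi$ with $|\xi|\le C_0$ for which there are colors $\alpha_j$, equal to $1$ for $j\ge j_0$, such that
\[
(M^j\xi,\alpha_j,\alpha_{j+1})\in\Omega\qquad\text{for all }j\ge0.
\]
An edge of $\Omega$ is determined by its target, so the colors are determined by $\xi$. Put $\col\xi=\alpha_0$. The color classes are compact, so this is a coloring. We have just proved (K1), and (K2) is immediate. Property (K3) holds, once again, because an edge of $\Omega$ is determined by its target.
\end{proof}

\section{Limitations on the number of generators}\label{S6}

The divisibility statement in the next theorem goes back to Bownik and Hoover \cite{BH}. The inequality comes from a condition of covering by $\De$ and packing by $B\De$. Tiling and packing by two lattices, and obstructions for rational lattices, also occur in recent work on smooth Gabor windows \cite{CKP,DLT}.

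\begin{theorem}\label{nec}
Let $\Ga=\Z^n+A\Z^n$, and let $\Psi$ be a Meyer wavelet with $L$ generators. Suppose that $\Z^n$ is tidy, or that the space of negative dilates of $\Psi$ is invariant under integer shifts. Then $L=N(p-q)$ for some $N\in\N$. The number $R=N(p_\Ga-q_\Ga)$ satisfies $R\ge d_\Ga(\ell)$ for all odd primes $\ell$, and also for $\ell=2$ if $R$ is odd.
\end{theorem}

We use a cup-length argument of Lusternik--Schnirelmann type. In the lemma, $\Pi\subset\Si$ are arbitrary full rank lattices, $G=\Si/\Pi$, and $G[\ell]=\{g\in G:\ell g=0\}$. The \emph{pattern} at $\xi$ of a function $\nu$ on $\R^n/\Pi$ is the function $g\mapsto\nu(\xi+g)$ on $G$. Its \emph{total} is the sum of its values. The group $G$ acts on patterns by translation.

\begin{lemma}\label{top}
Let $\nu:\R^n/\Pi\to\{0,1,2,\ldots\}$ be lower semicontinuous, and suppose that all totals lie in a set of $R+1$ consecutive integers. Assume either that every pattern has trivial stabilizer in $G[\ell]$, or that $\ell$ is odd and all these stabilizers have order at most $R$. Then $\dim G[\ell]\le R$.
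\end{lemma}

\begin{proof}
Suppose that $G[\ell]$ has a subgroup $G_0$ of dimension $R+1$. There are finitely many patterns $\omega$. Let $C_\omega$ be the set of points with pattern $\omega$. If $\omega'\ne\omega$ has the same total, then $C_\omega\cap\overline{C_{\omega'}}=\emptyset$ by semicontinuity. Let $U_\omega$ be the open set of points which are strictly closer to $C_\omega$ than to every such $C_{\omega'}$. These sets cover $\R^n/\Pi$ and are permuted by $G_0$. Those with equal totals are disjoint. Hence their nerve $\mathcal N$ has dimension at most $R$, and a group element which preserves a simplex fixes it pointwise. An equivariant partition of unity gives a $G_0$-map $\R^n/\Pi\to\mathcal N$.

We use Borel equivariant cohomology $H^*_{G_0}$ with coefficients in $\F_\ell$. Let $x_1,\ldots,x_{R+1}$ be a basis of $H^1(G_0)=\operatorname{Hom}(G_0,\F_\ell)$, and let $x=x_1\cdots x_{R+1}$. The ring $H^*_{G_0}(\R^n/\Pi)$ is the cohomology of the quotient torus. It is an exterior algebra in which the $x_i$ remain independent. So $x$ is nonzero there, and hence also in $H^*_{G_0}(\mathcal N)$. Let $\mathcal N'$ be the subcomplex spanned by the vertices with nontrivial stabilizer in $G_0$. The action is free outside $\mathcal N'$, so
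\[
H^{R+1}_{G_0}(\mathcal N,\mathcal N')=H^{R+1}(\mathcal N/G_0,\mathcal N'/G_0)=0.
\]
Thus $x$ is nonzero on $\mathcal N'$. Under the first assumption $\mathcal N'$ is empty, a contradiction.

Under the second assumption, let $v_i$ be the largest dimension of the stabilizer of a vertex with total $i$, and let $v=\max v_i\ge1$. Then $\ell^{v_i}$ divides $i$, and $\ell^v\le R$. The union of the open stars in $\mathcal N'$ of the vertices with total $i$ deforms equivariantly onto these vertices. Any product of $v_i+1$ of the $x_j$ vanishes on it. Indeed, the factors become linearly dependent on each stabilizer, and classes of degree one anticommute and square to zero for odd $\ell$. Next,
\[
\sum_{i:\,v_i\ge1}(v_i+1)\le\Big(\frac R\ell+1\Big)+\sum_{j=1}^v\Big(\frac R{\ell^j}+1\Big)\le R+1,
\]
because $R\big(1-\frac13-\sum_{j=1}^v3^{-j}\big)\ge\frac{3^v}6+\frac12\ge v$. These unions of stars cover $\mathcal N'$. So $x$ vanishes on $\mathcal N'$, again a contradiction.
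\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $Q_j$ be the projection onto the span of the functions \eqref{affine} at scale $j$, and let $P_i=\sum_{j<i}Q_j$. The usual periodization argument gives
\[
\widehat{Q_jf}(\xi)=\sum_{k\in B^j\Z^n}\sum_{l=1}^L\widehat{\psi^l}(M^j\xi)\,\overline{\widehat{\psi^l}(M^j(\xi+k))}\,\widehat f(\xi+k).
\]
If $\widehat f$ has compact support, then only $k=0$ contributes to $\langle Q_jf,f\rangle$ for large $j$. Since $Q_jf\to0$, it follows that $\widehat{\psi^l}(0)=0$. Hence the coefficients above are locally uniformly summable over $j\ge0$. Using $P_0=I-\sum_{j\ge0}Q_j$, we obtain, for compactly supported $\widehat f$ and $\widehat g$,
\[
\langle P_0f,g\rangle=\sum_k\int a_k(\xi)\,\widehat f(\xi+k)\,\overline{\widehat g(\xi)}\,d\xi.
\]
Here the $a_k$ are continuous, and $k$ runs over the locally finite set $\bigcup_{j\ge0}B^j\Z^n$. Testing with functions of small support shows that the coefficients of such a representation are unique. As $V_0$ is band-limited, $a_k(\xi)=0$ unless $\xi$ and $\xi+k$ lie in a fixed ball.

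If $\widehat f$ vanishes near $0$, then $P_0f=\sum_{j<0}Q_jf$ is a finite sum. So $a_k\equiv0$ unless $k\in M^i\Z^n\cap B^j\Z^n$ for some $i\ge1$, $j\ge0$. If $\Z^n$ is tidy, this intersection lies in $\Z^n$, as one sees on the two summands of the dual splitting of $\Z_\ell^n$. Thus under either hypothesis $V_0$ is $\Z^n$-invariant. Then so is the range $V_1$ of $P_1=P_0+Q_0$, which means that $V_0$ is $A\Z^n$-invariant. Hence $a_k\equiv0$ for $k\notin\De$.

Put $\mathcal P_0(\xi,\eta)=a_{\eta-\xi}(\xi)$ and $\mathcal P_1(\xi,\eta)=\mathcal P_0(M\xi,M\eta)$. These are the matrices of $P_0$ and $P_1$. They are block diagonal with respect to the cosets of $\De$ and of $B\De$, respectively. By continuity, every diagonal block is an orthogonal projection, and $\mathcal P_1\mathcal P_0=\mathcal P_0$ holds everywhere. The traces of the blocks vary continuously, so all blocks have the same rank $N$. A coset of $\Z^n$ contains $q$ cosets of $\De$ and $p$ cosets of $B\De$, and the matrix of $Q_0$ has trace $L$ on it. Hence $L=N(p-q)$.

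Let $\nu(\xi)$ be the rank of the submatrix of $\mathcal P_0$ formed by the rows in $\xi+\Pi$. It is lower semicontinuous. Write $G=\Si/\Pi=G'\oplus G''$, where $G'=\De/\Pi$ and $G''=B\De/\Pi$. Then
\begin{equation}\label{sums}
\sum_{g\in G'}\nu(\xi+g)\ge N,\qquad\sum_{g\in G''}\nu(\xi+g)\le N.
\end{equation}
The first inequality is subadditivity of rank. For the second, take a vector in the range of $\mathcal P_0$ supported on $\xi+g+\De$, where $g\in G''$. It lies in the range of $\mathcal P_1$, and so does its restriction to $\xi+B\De$, which is its restriction to $\xi+g+\Pi$. These restrictions form a space of dimension $\nu(\xi+g)$. For different $g$ they have disjoint supports, and they all lie in one space of dimension $N$.

By \eqref{sums}, all totals lie between $Nq_\Ga$ and $Np_\Ga=Nq_\Ga+R$. Let $\ell$ be as in the theorem, and suppose that $d_\Ga(\ell)>R$. Then $\ell^{R+1}$ divides $p_\Ga q_\Ga$. This forces $q_\Ga>R$. Otherwise $p_\Ga\le2R$ and $\ell^{R+1}\le2R^2$, which is impossible for $\ell\ge3$. For $\ell=2$ and $R$ odd, only one of $p_\Ga,q_\Ga$ is even, and we would get $2^{R+1}\le2R$.

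Let $G_0\subset G[\ell]$ be the stabilizer of a pattern. If $|G_0\cap G'|$ did not divide $N$, the first inequality in \eqref{sums} would be strict on all $q_\Ga$ cosets of $G'$. The total would then exceed $Nq_\Ga+R$. So $|G_0\cap G'|$ divides $N$. In the same way, since $p_\Ga>R$, the order $|G_0\cap G''|$ divides $N$. Let $m$ be the larger of these two powers of $\ell$. The quotients $G_0/(G_0\cap G')$ and $G_0/(G_0\cap G'')$ embed in $G''$ and $G'$. Hence $|G_0|/m$ divides both $q_\Ga$ and $p_\Ga$. Therefore $|G_0|$ divides $R$, and Lemma \ref{top} gives $d_\Ga(\ell)\le R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rat} and \ref{all}]
Existence was shown in Section \ref{S5}. Theorem \ref{rat}(ii) follows from Theorem \ref{nec} and Lemma \ref{tidy}(ii), which gives $R=L$. If $\gcd(p,q)=1$ and $p-q$ is even, then $pq$ is odd and $d(2)=0$. This yields the last assertion of Theorem \ref{rat}. If $n=2$, the lattice of Theorem \ref{all} is $\Z^2+A\Z^2$ and $d_\Ga\le2$. So $R<d_\Ga$ would force $R=1$, and this is excluded by Theorem \ref{nec}.
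\end{proof}

\begin{example}\label{sharp}
Let $e_1,\ldots,e_n$ be the standard basis. Put $Ae_i=3e_{i+1}$ for $i<n$ and $Ae_n=\frac3{3^n-1}e_1$. Then $A^n=\frac{3^n}{3^n-1}I$, so $A$ is expansive. We have $p=3^n$, $q=3^n-1$, and $\Z^n\cap A\Z^n=3\Z^n$, so $d=d(3)=n$. By Theorem \ref{rat}, a Meyer wavelet with $L$ generators exists if and only if $L\ge n$, although $p-q=1$.
\end{example}

The next example shows that tidiness cannot be omitted from Theorem \ref{main}.

\begin{example}\label{untidy}
Let $n=24$ and $Be_i=c_ie_{i+1}$, with indices modulo $24$. The sequence $(c_i)$ is $(11,11,11^{-2})$ repeated eight times, except that $c_1=22$. Then $B^{24}=2I$, and $B^3$ is an integer matrix with determinant $\pm8$. For $\Ga=\Z^n+A\Z^n$, the $11$-adic valuations of the coordinates of $\De$ and $B\De$ repeat $(0,0,2)$ and $(0,1,1)$. So $\De/\Pi\cong(\Z/11)^8\times\Z/2$ and $p_\Ga-q_\Ga=11^8>d_\Ga$.

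Nevertheless, $N=1$ cannot occur in Theorem \ref{nec}. Suppose it does, and let $S=\{\xi:\mathcal P_0(\xi,\xi)>0\}$. Then $\nu=\mathbf 1_{S+\Pi}$. We have $MS\subset S$ since $\mathcal P_0\le\mathcal P_1$, and $(S-S)\cap B\De\subset\De$ by \eqref{sums}. Applying the last inclusion three times gives $(S-S)\cap B^3\De\subset\Pi$. As $B^3\De$ has index $8$ in $\De$, each coset of $\De$ contains between $1$ and $8$ cosets of $\Pi$ which meet $S$. Lemma \ref{top} for $\Pi\subset\De$, with $\ell=11$ and $R=7$, gives $8\le7$.
\end{example}

\section{Meyer wavelets for an irrational dilation}\label{S7}

We work on the Fourier side. Call a closed subspace of $L^2(\R)$ \emph{regular of rank $m$} if it has an orthonormal basis $\{e^{2\pi ik\xi}g_l:k\in\Z,\ l\in[m]\}$ with $g_l\in C_c^\infty$. Complex vector bundles over the circle are trivial, so the orthogonal complement of one regular space in another is regular. Let $\mathsf d_ag=a^{-1/2}g(\cdot/a)$. The operator $\mathsf d_2$ preserves regularity and doubles the rank. The basis in \cite[Theorem 2.4]{B25} provides regular spaces $H_m$ of rank $m$ such that
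\[
L^2([-\tfrac m2+\delta,\tfrac m2-\delta])\subset H_m\subset L^2([-\tfrac m2-\delta,\tfrac m2+\delta]),\qquad\delta=\tfrac1{100}.
\]
We shall build spaces $V_0\subset V_1$ which are not shift invariant, but whose non-invariant parts coincide.

\begin{proof}[Proof of Theorem \ref{irr}]
Let $C=H_3\ominus H_1$ and $V=\mathsf d_2H_3\supset H_3$. These are regular of ranks $2$ and $6$. Once a basis of $V$ is fixed, smooth maps $\R/\Z\to SU(6)$ act unitarily on $V$. The subspaces $C$ and $\mathsf d_2H_1$ of $V$ are both regular of rank $2$, so one such map $u$ satisfies $uC=\mathsf d_2H_1$. Since $SU(6)$ is simply connected, there is a smooth family $u_s$ of such maps with $u_s=I$ for $s\le0.55$ and $u_s=u$ for $s\ge0.65$. Extend $u_s$ by the identity on $V^\perp$.

Let $U$ be the unitary operator on $L^2(\R^2)$ which applies $u_{|\xi_2|}$ to $g(\cdot,\xi_2)$. Let $\mathsf d=\mathsf d_2\otimes\mathsf d_{\sqrt2}$ and $U'=\mathsf dU\mathsf d^{-1}$. Both $U$ and $U'$ preserve $C_c^\infty(\R^2)$ and commute with multiplication by $e^{2\pi i\langle k,\xi\rangle}$, $k\in\Z^2$. The spaces $F_i=\mathsf d_{\sqrt2}^{\,i}H_1$ satisfy
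\[
F_0\subset L^2([-0.65,0.65])\subset F_1\subset L^2([-0.75,0.75])\subset F_2,
\]
and $F_0$, $F_2$ are regular of ranks $1$ and $2$. Define
\[
\mathcal V_0=U\big((H_1\otimes F_0)\oplus(C\otimes F_1)\big),\qquad\mathcal V_1=\mathsf d\mathcal V_0.
\]
The operator $U'$ is the identity where $|\xi_2|\le0.75<0.55\sqrt2$. Hence $\mathcal V_0=U'\mathcal V_0$. Next,
\[
\mathcal V_1=U'\big((\mathsf d_2H_1\otimes F_1)\oplus(\mathsf d_2C\otimes F_2)\big)=U'\big((V\otimes F_1)\oplus(\mathsf d_2C\otimes(F_2\ominus F_1))\big).
\]
The operator $U$ maps $V\otimes L^2([-0.65,0.65])$ onto itself, and it equals $u\otimes I$ where $|\xi_2|\ge0.65$. So it maps $V\otimes F_1$ onto itself, and it maps $(V\ominus C)\otimes(F_2\ominus F_1)$ onto $\mathsf d_2C\otimes(F_2\ominus F_1)$. Therefore
\[
\mathcal V_1=U'U\big(((V\ominus C)\otimes F_2)\oplus(C\otimes F_1)\big).
\]
Since $H_1\subset V\ominus C$, we get $\mathcal V_0\subset\mathcal V_1$ and
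\[
\mathcal V_1\ominus\mathcal V_0=U'U\big(((V\ominus H_3)\otimes F_2)\oplus(H_1\otimes(F_2\ominus F_0))\big).
\]
All four factors here are regular. Hence $\mathcal V_1\ominus\mathcal V_0$ has an orthonormal basis $\{e^{2\pi i\langle k,\xi\rangle}\widehat{\psi^l}:k\in\Z^2\}$ generated by $3\cdot2+1\cdot1=7$ functions $\widehat{\psi^l}\in C_c^\infty(\R^2)$. Finally,
\[
L^2([-0.4,0.4]^2)\subset\mathcal V_0\subset L^2([-4,4]^2).
\]
Thus $L^2(\R^2)$ is the orthogonal sum of the spaces $\mathsf d^j(\mathcal V_1\ominus\mathcal V_0)$, $j\in\Z$, and $\{\psi^1,\ldots,\psi^7\}$ is a Meyer wavelet.
\end{proof}

\end{document}
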